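\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\begin{center}
{\LARGE\bf The dimensional crossover exponent for\\[2mm] weakly coupled percolation layers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
We stack independent copies of a translation-invariant bond percolation model on $\Z^d$ along $\Z^s$, and join neighboring copies by edges that are open with probability $\epsilon$. The model may have short or long range. Let $\chi$ be the mean cluster size in one copy. We prove that, for $s\geq2$, the critical value of $\epsilon$ is $\chi^{-1+o(1)}$, uniformly in $d$ and in the connection probabilities. This proves the conjectured identity between the dimensional crossover exponent and the susceptibility exponent for all $d\geq1$ and $s\geq2$. When the layers are square lattices, we show that the critical value is of exact order $1/\chi$ for every $s\geq1$.
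\end{abstract}

\onehalfspacing
\section{Introduction}

The problem of dimensional crossover in percolation goes back at least to S. Redner and H.E. Stanley \cite{RS}. On $\Z^d\times\Z^s$, open the nearest neighbor edges parallel to $\Z^d$ with probability $p<p_c=p_c(\Z^d)$, and the remaining nearest neighbor edges with probability $\epsilon$. Let $\epsilon_c(p)$ be the threshold for an infinite cluster, and let $\chi(p)$ be the mean cluster size in $\Z^d$. As $p\uparrow p_c$, one expects
$$\epsilon_c(p)=(p_c-p)^{\psi+o(1)}\qquad\mbox{and}\qquad\chi(p)=(p_c-p)^{-\gamma+o(1)}.$$
The number $\psi$ is the \textit{crossover exponent}, and the conjecture is that $\psi=\gamma$ (see \cite{SS,GSS}).

R. Sanchis and R.W.C. Silva \cite{SS} proved that $\epsilon_c\geq1/(2s\chi)$, which gives $\psi\leq\gamma$, and they treated the case $d=1$. P.A. Gomes, Sanchis and Silva \cite{GSS} obtained an upper bound on $\epsilon_c$ that is linear in $p_c-p$. This settles the conjecture when $\gamma=1$, hence for $d\geq11$. To our knowledge, the conjecture has remained open in the dimensions $2\leq d\leq10$.

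The lower bound compares the cluster with a branching process, and this comparison cannot simply be reversed. The mean $\chi$ comes from rare clusters with many more than $\chi$ vertices, so many edges between two layers may join the same pair of clusters. Moreover, a layer may have no large cluster where one is needed, and raising $\epsilon$ does not create one.

\subsection{The long-range setting}

The same geometry appears in the truncation problem. Gomes, O. Lima and Silva \cite{GLS} considered oriented long-range lines, with edges of length $n$ open with probability $p_n$, coupled with strength $\epsilon$ in at least two transverse directions. They proved that if $\sum p_n=\infty$, then for each $\epsilon>0$ there is a $K$ such that edges of length at most $K$ suffice to read all binary words on randomly labeled vertices. Related results can be found in \cite{FL,ELV,Ba,GLS2}. For unoriented percolation, the truncation problem with non-summable probabilities was recently solved by I. Hartarsky, F. Severo and A. Teixeira \cite{HST}.

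These results use the size of the connection probabilities. They do not determine how large $K$ has to be for a given $\epsilon$, and they do not apply to layers whose clusters are large because they are nearly critical. We show that in both situations the threshold is governed by $\chi$ alone.

Our model is as follows. Let $d,s\geq1$ and let $p_x=p_{-x}\in[0,1]$, $x\in\Z^d\setminus\{0\}$. In a \textit{layer}, each edge $\langle x,y\rangle$ of $\Z^d$ is open independently with probability $p_{x-y}$. Write $C(0)$ for the cluster of the origin in a layer, and assume that
$$\chi=\E|C(0)|<\infty.$$
Place an independent layer on each set $\Z^d\times\{v\}$, $v\in\Z^s$. The edges $\langle(x,v),(x,v')\rangle$, with $v$ and $v'$ neighbors in $\Z^s$, are called \textit{rungs}. They are open independently with probability $\epsilon$. Let $\epsilon_c$ be the infimum of the values of $\epsilon$ for which the origin has an infinite cluster with positive probability.

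\section{Main results}

We deduce Theorem \ref{main} from an auxiliary result, Proposition \ref{aux}, which is proved in Section \ref{aux_proof}. Theorem \ref{planar} is proved in Section \ref{planar_proof}, and all lemmas in Section \ref{lemmas}.

\subsection{Statement}

\begin{theorem}\label{main}
For every $\delta>0$ there is a constant $C_\delta$, depending only on $\delta$, such that for all $d\geq1$, $s\geq2$ and all connection probabilities with $\chi<\infty$,
$$\frac1{2s\chi}\leq\epsilon_c\leq C_\delta\,\chi^{-1+\delta}.$$
\end{theorem}

\begin{theorem}\label{planar}
Let the layers be nearest neighbor percolation on $\Z^2$ with parameter $p<1/2$. There is an absolute constant $C$ such that, for all $s\geq1$,
$$\frac1{2s\chi(p)}\leq\epsilon_c(p)\leq\frac{C}{\chi(p)}.$$
\end{theorem}

The lower bounds are the known ones. The upper bounds are new.

\begin{remark}
For nearest neighbor layers, $\chi(p)\to\infty$ as $p\uparrow p_c$. Hence $\log\epsilon_c(p)/\log\chi(p)\to-1$ when $s\geq2$, and also when $d=2$ and $s=1$. In these cases $\psi$ exists if and only if $\gamma$ exists, and then $\psi=\gamma$. We do not settle the case $s=1$, $3\leq d\leq10$.
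\end{remark}

\begin{remark}
Consider the unoriented version of the graph in \cite{GLS}, with all $p_n<1$. Let $\chi_K$ be the mean cluster size in a line truncated at length $K$. Whenever $\chi_K\to\infty$, which is weaker than $\sum p_n=\infty$, the threshold of the truncated model is $\chi_K^{-1+o(1)}$.

Suppose also that each edge carries an independent binary letter, the rarer letter having probability $\rho$. By Wierman's coupling \cite{W}, each fixed word is seen with positive probability if the model with all probabilities multiplied by $\rho$ percolates. For the constant word in the rarer letter this is also necessary. Thus Theorem \ref{main} locates the threshold for seeing each word. We make no claim about letters on vertices, or about seeing all words at once.
\end{remark}

The proof uses clusters cut into pieces of two sizes. Each layer contains a large piece in a suitable place with probability bounded away from zero. Small pieces are so plentiful that they carry a connection through many layers with high probability, and so the connection lasts until a large piece is found. Cutting spanning trees into edge-disjoint parts and then applying the BK inequality is a technique that we take from Hutchcroft's proof of his universal tightness theorem \cite{H}.

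\subsection{Tools and proof of Theorem \ref{main}}

We use the BK inequality \cite{BK} throughout: the probability that increasing events occur on disjoint finite sets of open edges is at most the product of their probabilities. For $k\geq0$, write
$$q(k)=\P(|C(0)|>k),\qquad t(k)=k\,q(k).$$
A \textit{dyadic} number is an element of $\{1,2,4,\dots\}$.

\subsubsection{Packings}

Let $S\geq8$ be dyadic. A \textit{packing of size $S$} is a random family $\PP$ of disjoint subsets of a layer, called \textit{pieces}, with the following properties.
\begin{itemize}
\item Each piece has $S$ vertices and is contained in an open tree with at least $S$ edges, called its \textit{support}.
\item Distinct pieces have edge-disjoint supports.
\item The joint law of the layer, the pieces and the supports is translation invariant.
\end{itemize}
Write $x\sim y$ if $x$ and $y$ belong to the same piece, and set
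$$T(z)=\P(0\sim z),\qquad\pi=T(0),\qquad w=\sum_zT(z)=S\pi.$$
We call $w$ the \textit{weight} of the packing. Clearly $w\leq t(S)$. By the BK inequality,
\begin{equation}\label{two}
\P(0\mbox{ and }z\mbox{ both belong to pieces})\leq T(z)+q(S)^2.
\end{equation}
We say that the packing is \textit{$B$-regular} if
$$1+\sum_{k\leq S,\ k\text{ dyadic}}t(k)\leq Bw.$$
In that case $w\geq1/B$, $q(S)\leq B\pi$ and $q(S/8)\leq8B\pi$.

\begin{lemma}\label{exist}
For every dyadic $S\geq8$ there is a packing of size $S$ and weight at least $t(S)/6$.
\end{lemma}

Let $\PP$ and $\PP'$ be $B$-regular packings of sizes $S\geq S'$. Primes refer to $\PP'$. From now on, $c$ and $C$ denote positive constants that depend only on $B$. The next lemma says that two independent pieces through the same point share, on average, at most $Cw'$ vertices.

\begin{lemma}\label{overlap}
We have $\sum_zT(z)T'(z)\leq C\pi\pi'w'$.
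\end{lemma}

The lemma also applies when the two packings coincide. Call a set $\Lambda\subset\Z^d$ \textit{good} if $|\Lambda|=S$ and
\begin{equation}\label{good}
\sum_{x,y\in\Lambda}T(x-y)\leq C_1w^2,\qquad\sum_{x,y\in\Lambda}T'(x-y)\leq C_1S\pi'w'.
\end{equation}
Evaluate these sums on the piece of $\PP$ containing $0$, and set them to zero if there is no such piece. By translation invariance, their expectations are $S\sum_zT(z)^2$ and $S\sum_zT(z)T'(z)$. By Lemma \ref{overlap} and Markov's inequality, we can therefore fix $C_1=C_1(B)$ such that
\begin{equation}\label{u}
u:=\P(0\mbox{ belongs to a good piece of }\PP)\geq\pi/2.
\end{equation}

\subsubsection{Auxiliary result}

Number the layers along a self-avoiding path in $\Z^s$ by $0,1,2,\dots$. The rungs between layers $i$ and $i+1$ are said to be at \textit{level} $i$, and we identify them with points of $\Z^d$. Given a finite set $\Lambda_0$, define $\Lambda_{i+1}$ as the union of the clusters of layer $i+1$ that contain a point of $\Lambda_i$ whose rung at level $i$ is open. Then $(\Lambda_i)$ is a Markov chain on finite sets, and it is increasing in $\Lambda_0$ and in $\epsilon$. Every vertex of $\Lambda_i$ is connected to $\Lambda_0$.

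\begin{proposition}\label{aux}
For every $B$ and $\eta>0$ there are $\ell$ and $\Gamma$ such that the following holds. Let $\PP$ and $\PP'$ be $B$-regular, with $S\geq S'$ and $w\geq\Gamma w'$. Let $\epsilon\geq1/w'$ and let $\Lambda_0$ be good. Then, for every $2\leq a\leq\ell+1$,
$$\P(\mbox{none of }\Lambda_a,\dots,\Lambda_{a+\ell-1}\mbox{ contains a good set})\leq\eta.$$
\end{proposition}

\noindent\textit{Proof of Theorem \ref{main}.} Decompose open paths according to their rungs. The BK inequality shows that the mean cluster size is at most $\chi\sum_{n\geq0}(2s\epsilon\chi)^n$. This gives the lower bound, for every $s\geq1$.

For the upper bound we may assume that $\delta<1$ and, since $\epsilon_c\leq1$, that $\chi$ is larger than a constant depending on $\delta$. Put $b=\delta/8$ and $B=6+6/(1-2^{-b})$. Fix $\eta>0$ such that oriented site percolation on $\Z^2_+$ with parameter $1-2\eta$ is supercritical. Let $\ell$ and $\Gamma\geq1$ be given by Proposition \ref{aux} for $B$ and $\eta^2$.

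\medskip
\textit{Choice of the packings.} For dyadic $k$, let $g(k)=t(k)k^{-b}$. The tree graph inequality \cite{AN} states that $\E|C(0)|^2\leq\chi^3$, so $t(k)\leq\chi^3/k$. Hence $g$ attains its maximum $M$ at some $S$, and the dyadic $k>\chi^3$ contribute at most $2$ to $\sum_kt(k)$. Since $\chi\leq1+\sum_kt(k)$, we obtain
$$M\geq\chi^{-3b}\frac{\chi-3}{3\log_2\chi+1}\geq\chi^{1-4b}.$$
In particular $t(S)\geq1$, and so $S\leq\chi^3$.

Set $\theta=M/(12\Gamma\chi^{3b})$, which is at least $8$ for large $\chi$. Let $S'$ be the smallest dyadic number with $g(S')\geq\theta$. Then $8\leq S'\leq S$. Since $g(2k)\leq2g(k)$, we have $g(S')\leq2\theta$, and thus
$$\theta\leq t(S')\leq2\theta\chi^{3b}=\frac{M}{6\Gamma}\leq\frac{t(S)}{6\Gamma}.$$
For $R\in\{S,S'\}$ and dyadic $k\leq R$ we have $g(k)\leq g(R)$, that is, $t(k)\leq(k/R)^bt(R)$. The packings of sizes $S$ and $S'$ given by Lemma \ref{exist} are therefore $B$-regular. They satisfy
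$$w\geq\Gamma w',\qquad w'\geq\frac\theta6\geq\frac{\chi^{1-\delta}}{72\Gamma}.$$
It remains to show that percolation occurs at $\epsilon=1/w'$.

\medskip
\textit{Renormalization.} Let $L=\ell+1$. Call a finite set \textit{ready} if, with probability at least $1-\eta$, the chain started from it contains a good set at some time in $[2,L]$. Good sets are ready by Proposition \ref{aux}. We claim that
\begin{equation}\label{ready}
\P(\Lambda_L\mbox{ is ready})\geq1-2\eta\qquad\mbox{whenever }\Lambda_0\mbox{ is ready}.
\end{equation}
Let $E$ be the event that the chain contains a good set at some time in $[2,L]$. Let $F$ be the event that it contains none at any time in $[L+2,2L]$. Apply Proposition \ref{aux} at the first time $i$ at which $E$ is realized, with $a=L+2-i$. This gives $\P(E\cap F)\leq\eta^2$. If $\Lambda_L$ is not ready, then $F$ has conditional probability larger than $\eta$ given the first $L$ steps. Hence $\P(E,\ \Lambda_L\mbox{ not ready})\leq\eta$, and \eqref{ready} follows.

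Now explore the layers indexed by $L\Z^2_+\subset\Z^s$, which we call junctions. By \eqref{u}, with positive probability the cluster of the origin in its own layer contains a good set. In that case accept the origin, together with this set. At each step, choose an unexamined junction that is the right or upper neighbor of an accepted one. Run the chain along the segment between them, starting from the ready set of the accepted junction. Accept the new junction, with the set $\Lambda_L$, if this set is ready.

Each step uses only layers and rungs that have not been examined before. By \eqref{ready}, it succeeds with conditional probability at least $1-2\eta$. The accepted junctions thus dominate a supercritical oriented site percolation cluster (compare Lemma 1 in \cite{GM}). Ready sets are nonempty, so the origin has an infinite cluster with positive probability.
\qed

\subsection{Proof of Proposition \ref{aux}}\label{aux_proof}

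Fix a good set $\Lambda=\Lambda_0$, an integer $j\geq1$ and $\kappa\in(0,1/B]$, and take $\epsilon=\kappa/w'$. Equip layers $1,\dots,j$ with the packing $\PP'$, and layer $j+1$ with $\PP$, independently from layer to layer. Let $V_0=\Lambda$. For $1\leq i\leq j$, let $V_i$ be the union of the pieces of layer $i$. Let $V_{j+1}$ be the union of the good pieces of layer $j+1$. A rung $x$ at level $i$ is \textit{useful} if it is open and $x\in V_i\cap V_{i+1}$.

A \textit{thread} is a sequence $(x_0,\dots,x_j)$ such that each $x_i$ is a useful rung at level $i$ and, for $1\leq i\leq j$, the points $x_{i-1}$ and $x_i$ lie in a common piece $Q_i$ of layer $i$. The thread is \textit{clean} if, for each $1\leq i\leq j$, the only useful rungs at levels $i-1$ and $i$ that touch $Q_i$ are $x_{i-1}$ and $x_i$, respectively.

Two clean threads that share a piece share both adjacent rungs. They then share the adjacent pieces, and so they coincide. Consequently, distinct clean threads use distinct rungs and edge-disjoint supports.

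Let $f$ be the convolution of the indicator of $\Lambda$ with $j$ copies of the probability distribution $T'/w'$. Given a collection $\G$ of good sets, let $U\subset V_{j+1}$ be the union of the pieces of layer $j+1$ that belong to $\G$. We call $\G$ \textit{admissible} if
$$\E\sum_{y\in U}f(y)\geq\frac w{16}.$$
The collection of all good sets is admissible, since the left side is then $Su\geq w/2$.

\begin{lemma}\label{threads}
There is $c_0=c_0(B)\in(0,1/B]$ such that the following holds whenever $j\kappa\leq c_0$ and $\G$ is admissible. With probability at least $c_0$, the conditional expectation, given layer $j+1$ and its packing, of the number of clean threads ending in $U$ is at least $\kappa^{j+1}w/(64w')$.
\end{lemma}

A \textit{witness} for an increasing event is a finite set of open edges whose presence implies the event.

\begin{lemma}\label{witness}
If $D$ is the maximal number of disjoint witnesses for an increasing event $\A$, then $\P(\A^c)\leq1/(1+\E D)$.
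\end{lemma}

We now prove Proposition \ref{aux}. Choose $\ell$ with $(1-c_0/2)^\ell\leq\eta/2$, and let $\kappa=c_0/(2\ell)$. Choose $\Gamma$ such that $N:=\kappa^{2\ell}\Gamma/64\geq4\ell/\eta$. By monotonicity we may lower $\epsilon$ to $\kappa/w'$. Let $\G$ be the collection of all good sets, and let $H(A)$ be the probability that one step of the chain, started from $A$, produces a set containing a member of $\G$.

Fix $1\leq j\leq2\ell-1$, and let $G$ be the event in Lemma \ref{threads}. Let $\A$ be the event that some point of $\Lambda_j\cap U$ has an open rung at level $j$. On $\A$, the set $\Lambda_{j+1}$ contains a member of $\G$.

Given layer $j+1$ and its packing, $\A$ is an increasing event of the remaining edges, and clean threads ending in $U$ provide disjoint witnesses for it. By Lemmas \ref{threads} and \ref{witness},
$$\P(G\cap\A^c)\leq\P(G)/N.$$
Let $\mathcal F$ be generated by layers $1,\dots,j$ and the rungs at levels $0,\dots,j-1$. Since $G$ is independent of $\mathcal F$,
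$$H(\Lambda_j)\geq\P(G)-\P(G\cap\A^c\mid\mathcal F).$$
As $\P(G)\geq c_0$, Markov's inequality yields
$$\P\big(H(\Lambda_j)<c_0/2\big)\leq2/N.$$
Apply this for $a-1\leq j\leq a+\ell-2$. By the Markov property, the probability in the proposition is at most $2\ell/N+(1-c_0/2)^\ell\leq\eta$.
\qed

\subsection{Proof of Theorem \ref{planar}}\label{planar_proof}

It suffices to prove the upper bound for $s=1$. One direction of the layers will take the place of the missing transverse direction.

Let $\alpha(n)$ be the probability, at $p=1/2$, that $0$ is connected to the boundary of $[-n,n]^2$. Let $\xi=\xi(p)$ be Kesten's characteristic length. We use the following standard facts, in which all constants are absolute (see \cite{K,BCKS,No}).
\begin{itemize}
\item[(a)] For $m\leq n$, we have $c(m/n)^{1/2}\alpha(m)\leq\alpha(n)\leq\alpha(m)$. At $p=1/2$, two points $x\neq y$ with $|x-y|\leq n$ are both connected to distance $n$ with probability at most $C\alpha(n)\alpha(|x-y|)$.
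\item[(b)] At scales $n\leq\xi$, the Russo--Seymour--Welsh bounds hold at $p$, and $0$ is connected to distance $n$ with probability at least $c\alpha(n)$.
\item[(c)] $\chi(p)\leq C\xi^2\alpha(\xi)^2$.
\end{itemize}
For a set $\Lambda$ with $S$ points, let the \textit{median} $m(\Lambda)$ be the $(S/2)$-th smallest of their first coordinates.

\begin{lemma}\label{square}
There are absolute constants $B$ and $n_0$ such that, for $n_0\leq n\leq\xi$, there is a $B$-regular packing of size $S\asymp n^2\alpha(n)$ and weight $w\asymp n^2\alpha(n)^2$ with the following properties. Every support lies in a square of side $n$. Every piece $Q$ has $S/4$ points with first coordinate at most $m(Q)-n/3$, and $S/4$ points with first coordinate at least $m(Q)+n/3$.
\end{lemma}

Let $\eta>0$ be a small absolute constant. Take $\ell$ and $\Gamma$ from the proof of Proposition \ref{aux}, applied with $\eta^2$. Use Lemma \ref{square} at the scales $n=\lfloor\xi\rfloor$ and $n'=\lfloor n/A\rfloor$, where $A\geq12\ell$ is a large constant. By (c) we may assume that $\xi$ is large, since otherwise $\chi$ is bounded. By (a) and (c), we can choose $A$ so that $S\geq S'$ and $w\geq\Gamma w'$, and then $w'\geq c\chi/A^2$. We show that percolation occurs at $\epsilon=1/w'$.

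\medskip
\textit{One step.} In this section, good sets are also required to have horizontal width at most $n$. All pieces of $\PP$ meet this requirement, so \eqref{u} is unchanged. Given a good set $\Lambda$ and a sign, let $\G_\pm$ consist of the good sets $Q$ with
$$n/6\leq\pm\big(m(Q)-m(\Lambda)\big)\leq3n.$$

These collections are admissible for $j\leq2\ell$. Indeed, at least $S/2$ points of $\Lambda$ have first coordinate at least $m(\Lambda)$. The $j$ convolutions in the definition of $f$ move such a point horizontally by at most $jn'\leq n/6$. With probability $u/4$, the resulting point is one of the $S/4$ leftmost points of a good piece, and that piece then belongs to $\G_+$. Hence $\E\sum_{y\in U}f(y)\geq Su/8\geq w/16$. The argument for $\G_-$ is the same.

Every thread, together with the supports of all the pieces it visits, lies within horizontal distance $3n$ of $m(\Lambda)$. The proof of Proposition \ref{aux} therefore applies with $\G=\G_\pm$ to the chain \textit{confined} to this strip, that is, to the chain that uses only edges inside it.

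Put $L=\ell+1$ and $I_k=[kL+2,(k+1)L]$. We have shown the following. From a good set in a layer with index in $I_k$, the confined chain reaches a member of $\G_\pm$ in a layer with index in $I_{k+1}$, with probability at least $1-\eta^2$. We call this a \textit{move}, and we stop it at the first such layer.

\medskip
\textit{Renormalization.} For $b\in\Z$, let $\Sigma_b$ be the strip $|x_1-bn|\leq8n$. Call a finite set \textit{$b$-ready} if, with probability at least $1-\eta$, the chain started from it and confined to $\Sigma_b$ contains, at some time in $I_0$, a good set with median within $3n$ of $bn$.

Start from a $b$-ready set, and let $E$ be the event just described. Fix $b'=b\pm1$. On $E$, perform six successive moves, each directed towards $b'n$. The median starts within $4n$ of $b'n$ and remains so. Each move reduces the distance by at least $n/6$ until it is at most $3n$, after which it stays at most $3n$. Thus all six moves take place in $\Sigma_b\cap\Sigma_{b'}$. If they succeed, they end at a time in $I_6$ with a median within $3n$ of $b'n$.

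The probability that $E$ occurs and some move fails is at most $6\eta^2$. Let $\Lambda_{6L}$ be the state of the chain confined to $\Sigma_b$. If $E$ occurs and $\Lambda_{6L}$ is not $b'$-ready, then some move fails with conditional probability larger than $\eta$. It follows that $\Lambda_{6L}$ is both $(b-1)$-ready and $(b+1)$-ready with probability at least $1-13\eta$.

Given the starting set, this event depends only on the edges in $\Sigma_b$ in the next $6L$ layers and levels. Such events are independent for values of $b$ that differ by more than $16$. Apply the domination theorem of \cite{LSS} to each successive block of $6L$ layers, conditionally on the past. If $\eta$ is small, the pairs $(b,k)$ for which the origin is connected to a $b$-ready set in layer $6kL$ dominate a supercritical oriented percolation cluster. The process starts with positive probability, because a good piece containing the origin is $0$-ready.
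\qed

\section{Proofs of Lemmas}\label{lemmas}

In a rooted tree, a \textit{branch at $v$} consists of an edge from $v$ to a child, together with everything below that child.

\medskip
\noindent\textit{Proof of Lemma \ref{exist}.} A rooted tree with at least $S$ edges can be partitioned into edge-disjoint subtrees with between $S$ and $3S$ edges each. Indeed, suppose it has more than $3S$ edges, and take a lowest vertex with at least $S$ edges below it. Each branch at this vertex has at most $S$ edges, so some union of these branches has between $S$ and $2S$ edges. Remove this union and repeat.

In every cluster with $n>S$ vertices, choose a rooted spanning tree and such a partition, by a rule that commutes with translations. Represent each edge by its endpoint farther from the root. From each subtree, keep $S$ of these representatives, again by such a rule. The resulting pieces are disjoint and cover at least $(n-1)/3\geq n/6$ vertices of the cluster. By translation invariance, $\pi\geq q(S)/6$.
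\qed

\medskip
\noindent\textit{Proof of Lemma \ref{overlap}.} Suppose that $0$ belongs to a piece of $\PP$ whose support has $m\geq S$ edges. Root the support at a centroid $o$, so that each branch at $o$ has at most $\lceil m/2\rceil$ edges. For $z\sim0$, let $v$ be the lowest common ancestor of $0$ and $z$, and let $n(z)$ be the number of edges below $v$.

All $z$ with $n(z)<k$ lie in the subtree of the highest ancestor of $0$ that has fewer than $k$ edges below it. Here a vertex counts as its own ancestor. Therefore, for integers $k\geq1$,
\begin{equation}\label{count}
\sum_z\P(0\sim z,\ n(z)<k)\leq k\pi.
\end{equation}

We claim that the support contains two edge-disjoint subtrees, one through $0$ and the other through $z$, such that one has at least $n(z)/8$ edges and the other at least $S/8$. The points $0$ and $z$ lie in different branches at $v$, where the branch of $v$ itself is taken to be empty.
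\begin{itemize}
\item If $v=o$, give each of the two points its own branch. Add the remaining branches one at a time to the currently smaller side. Both sides end with at least $\lfloor m/2\rfloor/2\geq m/8$ edges.
\item If $v\neq o$, then $n(z)\leq m/2$. Give the point with the smaller branch that branch, and also all edges that are not below $v$. Give the other point the remaining branches at $v$. The two sides have at least $m/2$ and $n(z)/2$ edges, respectively.
\end{itemize}
By the claim, the BK inequality and regularity,
\begin{equation}\label{point}
\P(0\sim z,\ n(z)\geq k)\leq2q(k/8)q(S/8)\leq Cq(k/8)\pi.
\end{equation}
The same bounds hold for $\PP'$, with $n'(z)$ in place of $n(z)$.

Take the two packings in independent layers. Then $\sum_zT(z)T'(z)$ is the expected number of points $z$ that lie in both pieces through $0$. We sort these points by $J=\max\{n(z),n'(z)\}$.

The points with $J=0$ contribute at most $\pi\pi'$, by \eqref{count}. Let $k<S'$ be dyadic and suppose that $k\leq J<2k$. Apply \eqref{point} in a layer where the maximum is attained, and \eqref{count} in the other. These points contribute at most $Ckq(k/8)\pi\pi'$.

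The points with $n(z)\geq S'$ contribute at most $Cq(S'/8)\pi w'$, by \eqref{point}. Those with $n(z)<S'\leq n'(z)$ contribute at most $Cq(S'/8)\pi'S'\pi$, which is the same quantity. Altogether,
$$\sum_zT(z)T'(z)\leq C\pi\pi'\Big(1+\sum_{k\leq S',\ k\text{ dyadic}}t(k/8)\Big).$$
The terms with $k<8$ add up to at most $1$, so the regularity of $\PP'$ finishes the proof.
\qed

\medskip
\noindent\textit{Proof of Lemma \ref{threads}.} Put
$$\mu=\kappa^{j+1}w/w'=\epsilon^{j+1}(w')^jS\pi.$$
Condition on layer $j+1$ and its packing. Let $Y$ be the expected number of threads ending in $U$, and let $Z$ be the expected number of threads that are not clean. We show that $Y$ is large and $Z$ is small.

By the independence of the layers,
$$Y=\epsilon^{j+1}(w')^jX=\frac{\mu X}{w},\qquad\mbox{where } X=\sum_{y\in U}f(y).$$
The quadratic form
$$h\mapsto\sum_{x,y}h(x)h(y)T(x-y)=\E\sum_{Q\in\PP}\Big(\sum_{x\in Q}h(x)\Big)^2$$
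is convex and translation invariant, and $f$ is an average of translates of the indicator of $\Lambda$. By \eqref{good}, its value at $f$ is at most $C_1w^2$. Since $\sum_yf(y)=S$, inequality \eqref{two} gives
$$\E X^2\leq C_1w^2+S^2q(S)^2\leq Cw^2.$$
Admissibility means that $\E X\geq w/16$. By the Paley--Zygmund inequality, there is $c_1=c_1(B)>0$ such that
\begin{equation}\label{Y}
\P(Y\geq\mu/32)\geq2c_1.
\end{equation}

If a thread is not clean, then there are a level $i$ and a useful rung $z\neq x_i$ at that level which touches $Q_i$ or $Q_{i+1}$. There are $2j$ choices of a level and an adjacent piece. For each choice, we bound the expected number of pairs formed by a thread and such a rung.

The $j+2$ rungs contribute a factor $\epsilon^{j+2}$. A layer of $\PP'$ that does not involve $z$ contributes $w'$ upon summation. In a layer of $\PP'$ that involves $z$, summing over the other rung of the thread contributes $S'$. There are three cases.

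\begin{itemize}
\item \textit{Level $0$.} Here $x_0,z\in\Lambda$ lie in a common piece of layer $1$. By \eqref{good}, the expectation is at most
$$\epsilon^{j+2}(w')^{j-1}S'u\sum_{x,z\in\Lambda}T'(z-x)\leq C_1\kappa\mu.$$

\item \textit{Level $i$, with $1\leq i\leq j-1$.} The points $x_i$ and $z$ lie in a common piece in one adjacent layer, and both belong to pieces in the other. The summand is translation invariant, so we may set $x_i=0$ and multiply by $|\Lambda|=S$. By \eqref{two} and Lemma \ref{overlap}, the expectation is at most
$$\epsilon^{j+2}Su(w')^{j-2}(S')^2\sum_zT'(z)\big(T'(z)+q(S')^2\big)\leq C\epsilon^{j+2}Su(w')^{j+1}\leq C\kappa\mu.$$

\item \textit{Level $j$.} The points $x_j$ and $z$ lie in a common piece of layer $j$, and both belong to $V_{j+1}$. Note that $q(S)^2\leq q(S)q(S')\leq B^2\pi\pi'$. As in the previous case, the expectation is at most
$$\epsilon^{j+2}S(w')^{j-1}S'\sum_zT'(z)\big(T(z)+q(S)^2\big)\leq C\epsilon^{j+2}S\pi(w')^{j+1}=C\kappa\mu.$$
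\end{itemize}

Hence $\E Z\leq Cj\kappa\mu$. If $j\kappa\leq c_0$ and $c_0\leq c_1$ is small enough, then $\P(Z\geq\mu/64)\leq c_1$. Together with \eqref{Y}, this shows that $Y-Z\geq\mu/64$ with probability at least $c_1\geq c_0$.
\qed

\medskip
\noindent\textit{Proof of Lemma \ref{witness}.} The BK inequality gives $\P(D\geq k)\leq\P(\A)^k$. Summing over $k\geq0$, we find $1+\E D\leq1/\P(\A^c)$ whenever $\P(\A^c)>0$.
\qed

\medskip
\noindent\textit{Proof of Lemma \ref{square}.} Partition $\Z^2$ into $n\times n$ squares, using a uniformly shifted grid that is independent of the layer. In each square, mark three boxes of side at most $n/15$ and at least $n/20$. Center them on the horizontal midline, as close as possible to the abscissas $n/10$, $n/2$ and $9n/10$, and choose them so that consecutive boxes are at distance at least $n/3$. Surround each by a concentric box of side $\lfloor n/6\rfloor$.

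Count the vertices of a marked box that are connected to the boundary of its surrounding box. By (b), this number has mean at least $cn^2\alpha(n)$. By (a), its second moment is at most $C(n^2\alpha(n))^2$. It is therefore at least $cn^2\alpha(n)$ with probability at least $c$.

By (b) and the Harris inequality, the following hold simultaneously with probability at least $c$:
\begin{itemize}
\item the bound above is satisfied in all three marked boxes;
\item each marked box is enclosed by an open circuit within its surrounding box;
\item the smallest rectangle containing the three marked boxes has an open horizontal crossing.
\end{itemize}
On this event, one cluster of the square has at least $S$ vertices in each marked box, for a dyadic $S\asymp n^2\alpha(n)$ that we may take to be at most $n^2\alpha(n)/4$. Form a piece from $S/4$, $S/2$ and $S/4$ of these vertices, taken from the left, middle and right box respectively. Its support is a spanning tree of the cluster. The median lies in the middle box, so the geometric properties hold. Moreover, $\pi\geq cS/n^2$, and so $w\geq cn^2\alpha(n)^2$.

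It remains to check regularity. For dyadic $k\leq S$, let $r$ be the smallest dyadic number with $r^2\alpha(r)\geq k$. Then $r\leq n$ and $r^2\alpha(r)\leq4k$, so each $r$ arises from at most three values of $k$. A connection from $0$ to $x$ requires arms from both points in disjoint boxes. By (a), it follows that
$$\E\big|C(0)\cap[-r,r]^2\big|\leq Cr^2\alpha(r)^2.$$
If $|C(0)|>k$, then $C(0)$ either reaches the boundary of $[-r,r]^2$ or has more than $k$ vertices inside it. Hence
$$t(k)\leq k\alpha(r)+\E\big|C(0)\cap[-r,r]^2\big|\leq Cr^2\alpha(r)^2\leq C\frac rn\,n^2\alpha(n)^2,$$
where the last step uses (a) again. Summing over $k$, and noting that $n^2\alpha(n)^2\geq c$, we obtain
$$1+\sum_{k\leq S,\ k\text{ dyadic}}t(k)\leq Cn^2\alpha(n)^2\leq Cw.$$
Since $w\leq t(S)$, this also gives the upper bound on $w$.
\qed

\end{document}
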